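\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper,margin=34mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{problem}{Problem}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of the K\k{a}kol--\'Sliwa Theorem on Linear Images of $C_p(X)$ in $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\k{a}kol and \'Sliwa recently proved that if a non-zero symmetric sequence ideal $E\subseteq c_0$, with the topology of coordinatewise convergence, is a continuous linear image of $C_p(X)$ for a Tychonoff space $X$, then $E=c_0$. We give a short and elementary proof of this theorem in full generality. The Cauchy--Schwarz inequality and the symmetry of $E$ show that the coordinate measures of the surjection have norms bounded away from zero. Suitable differences of these measures then map the bounded continuous functions onto $c_0$, while taking values in $E$. The argument needs no norm on $E$, no functionally bounded sets, no unconditional bases and no weak compactness.
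\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 54C35, 46A03; Secondary 46B45.

\medskip
\noindent\textbf{Key words and phrases.}
$C_p$-space, symmetric sequence ideal, finitely supported measure, gliding hump, Josefson--Nissenzweig property.

\section{Introduction}

Throughout, scalars are real and $X$ is a Tychonoff space. We write $C_p(X)$ for the space $C(X)$ of continuous functions with the topology of pointwise convergence, and $C_b(X)$ for the Banach space of bounded continuous functions with the supremum norm. A linear subspace $E$ of $\R^{\N}$, taken with the product topology, is denoted by $E_p$.

The dual of $C_p(X)$ is the space $L(X)$ of \emph{finitely supported measures} $\mu=\sum_t\alpha_t\delta_t$, where $\delta_t(f)=f(t)$; see \cite[Chapter 0]{Arkh}. For such a measure we put $\supp\mu=\{t:\alpha_t\ne0\}$, $|\mu|=\sum_t|\alpha_t|\delta_t$ and $\|\mu\|=\sum_t|\alpha_t|$. For $F\subseteq X$ we write $|\mu|(F)=\sum_{t\in F}|\alpha_t|$. Any choice of signs on a finite subset of $X$ extends to a continuous function $X\to[-1,1]$, so
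\begin{equation}\label{eq:norm}
 \|\mu\|=\max\{\mu(g):g\in C_b(X),\ \|g\|_\infty\le1\}.
\end{equation}

For an infinite compact space $K$, at least one of $c_0$ and $\ell_2$ is a quotient of the Banach space $C(K)$ \cite{Rosenthal}. The search for a pointwise version of this fact belongs to the separable quotient problem for $C_p$-spaces (see \cite{BKS,KK}), and it leads to the following question.

\begin{problem}\label{prob}
For which sequence spaces $E\subseteq c_0$ is $E_p$ a continuous linear image of some $C_p(X)$?
\end{problem}

Banakh, K\k{a}kol and \'Sliwa \cite[Theorem 1]{BKS} showed that $(c_0)_p$ is a quotient of $C_p(X)$ exactly when $C_p(X)$ has the Josefson--Nissenzweig property. Kania and K\k{a}kol \cite[Theorem C]{KK} derived this property from the existence of a continuous linear surjection onto $(\ell_q)_p$, $1\le q<\infty$. K\k{a}kol and \'Sliwa then settled Problem~\ref{prob} for all symmetric sequence ideals (see Definition~\ref{def:ideal} below). Our aim is a simpler proof of their result \cite[Theorem 1.1]{KS}.

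\begin{theorem}[K\k{a}kol--\'Sliwa]\label{thm:main}
Suppose that $X$ is a Tychonoff space, $E\subseteq c_0$ is a non-zero symmetric sequence ideal, and $T:C_p(X)\to E_p$ is continuous, linear and onto. Then $E=c_0$.
\end{theorem}

\begin{corollary}\label{cor:lq}
For $0<q<\infty$, the space $(\ell_q)_p$ is not a continuous linear image of any $C_p(X)$.
\end{corollary}

The proof in \cite{KS} first shows that the coordinate measures $\mu_n$ of $T$ live on a functionally bounded set, so that $E$ can be normed as a quotient of $C_b(X)$. Repeated use of the closed graph theorem makes the coordinate functionals an unconditional basic sequence in $E^*$. A dichotomy for such sequences and the Schur property of $\ell_1$ then identify this sequence, and finally the norm of $E$.

We work with the measures $\mu_n$ alone. A Cauchy--Schwarz estimate (Theorem~\ref{thm:growth}) replaces the reduction to bounded functions, and one gliding hump (Theorem~\ref{thm:onto}) replaces the study of $E$ as a Banach space. The only functional analysis needed is Baire's theorem, the uniform boundedness principle, and the fact that an operator is onto when its adjoint is bounded below.

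Several ideas come from earlier work. Symmetry is used to bound the coordinate functionals from below in \cite[Lemma 3.4]{KS}, for the quotient norm, and an $\ell_1$-estimate is also central there. Theorem~\ref{thm:onto} is a weak form of \cite[Lemma 1]{BKS}, which gives a complemented copy of $(c_0)_p$ by means of the theorems of Eberlein--\v{S}mulian, Schur and Grothendieck. We prove the weak form directly. The gliding hump is classical, and Marciszewski, Sobota and Zdomskyy \cite[Section 4]{MSZ} combine it with differences of measures to obtain disjointly supported Josefson--Nissenzweig sequences.

The same argument recovers the two other principal statements of \cite{KS}.

\begin{theorem}\label{thm:c00}
A continuous linear map $T:C_p(X)\to(c_{00})_p$ has finite rank.
\end{theorem}

\begin{corollary}\label{cor:class}
For a non-zero symmetric sequence ideal $E\subseteq c_0$, the space $E_p$ is a continuous linear image of $C_p(X)$ if and only if $E=c_0$ and $C_p(X)$ has the Josefson--Nissenzweig property.
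\end{corollary}

Here the \emph{Josefson--Nissenzweig property} means that some sequence of norm-one measures in $L(X)$ tends to zero at every $f\in C(X)$.

The \emph{decreasing rearrangement} $x^*$ of $x\in c_0$ is given by
\begin{equation}\label{eq:star}
 x_n^*=\inf_{|F|<n}\,\sup_{k\notin F}|x_k|
 =\inf\bigl\{s\ge0:\ |\{k:|x_k|>s\}|<n\bigr\}.
\end{equation}

\begin{definition}\label{def:ideal}
A \emph{symmetric sequence ideal} is a linear subspace $E$ of $c_0$ which contains every $y\in c_0$ such that $y^*\le x^*$ coordinatewise for some $x\in E$.
\end{definition}

We shall use just three consequences of this definition.

\begin{lemma}\label{lem:ideal}
Let $E$ be a non-zero symmetric sequence ideal, let $x\in E$ and let $n_1<n_2<\cdots$. Then $E$ contains
\begin{enumerate}[label=\textup{(\roman*)}]
\item the subsequence $(x_{n_k})_k$;
\item the sequence $y$ with $y_{n_k}=x_k$ for all $k$ and zeros elsewhere;
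\item every unit vector $e_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither operation in (i) and (ii) increases the number of terms of modulus greater than a given $s\ge0$, so \eqref{eq:star} applies. For (iii), take $0\ne z\in E$ and note that $(\|z\|_\infty e_n)^*\le z^*$.
\end{proof}

\section{Theorem \ref{thm:growth} and its proof}

The following estimate holds for unbounded functions as well as bounded ones.

\begin{theorem}\label{thm:growth}
Let $(\mu_n)\subseteq L(X)$, and assume that $(\mu_n(f))_n$ is bounded for each $f\in C(X)$. Then for each $f\in C(X)$ there is a constant $C_f$ such that
\[
 \mu_n(f)^2\le C_f\|\mu_n\|\qquad(n\in\N).
\]
\end{theorem}

\begin{proof}
The functionals $g\mapsto\mu_n(f^2g)$ are pointwise bounded on $C_b(X)$, and by \eqref{eq:norm} their norms are $|\mu_n|(f^2)$. The uniform boundedness principle gives $C_f:=\sup_n|\mu_n|(f^2)<\infty$. By the Cauchy--Schwarz inequality,
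\[
 \mu_n(f)^2\le|\mu_n|(f^2)\,\|\mu_n\|\le C_f\|\mu_n\|.\qedhere
\]
\end{proof}

We also record a standard use of Baire's theorem.

\begin{lemma}\label{lem:baire}
For every sequence $(\mu_n)\subseteq L(X)$ there is $g\in C_b(X)$ such that $\mu_n(g)\ne0$ whenever $\mu_n\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, the kernel of a non-zero measure is a closed hyperplane of $C_b(X)$. Countably many closed hyperplanes do not cover a Banach space.
\end{proof}

\section{A Banach-space surjection theorem}

Recall that a bounded operator $U:Y\to Z$ between Banach spaces is onto provided that $\|U^*a\|\ge\delta\|a\|$ for some $\delta>0$ and all $a\in Z^*$; see \cite[Theorem 4.13]{Rudin}.

\begin{theorem}\label{thm:onto}
Let $(\mu_n)\subseteq L(X)$ satisfy $\inf_n\|\mu_n\|>0$ and $\mu_n(g)\to0$ for all $g\in C_b(X)$. Then there are indices $m_1<n_1<m_2<n_2<\cdots$ for which the operator
\[
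 U:C_b(X)\to c_0,\qquad Ug=\bigl(\mu_{m_k}(g)-\mu_{n_k}(g)\bigr)_{k=1}^\infty,
\]
is onto.
\end{theorem}

\begin{proof}
By uniform boundedness, $\sup_n\|\mu_n\|<\infty$. Fix $\delta>0$ with $\|\mu_n\|>3\delta$ for all $n$. We choose the indices inductively so that the measures $\nu_k=\mu_{m_k}-\mu_{n_k}$ satisfy
\begin{equation}\label{eq:hump}
 |\nu_k|(F_k)<\delta\quad\text{and}\quad\|\nu_k\|>3\delta,
 \qquad\text{where }F_k=\bigcup_{j<k}\supp\nu_j.
\end{equation}
At step $k$ the set $F_k$ is finite. The Bolzano--Weierstrass theorem therefore gives an infinite set $I$ of indices, all larger than those already chosen, such that $|\mu_m-\mu_n|(F_k)<\delta$ for $m,n\in I$. Take $m_k\in I$ and, by \eqref{eq:norm}, a function $g$ with $\|g\|_\infty\le1$ and $\mu_{m_k}(g)>3\delta$. Since $\mu_n(g)\to0$, we have $\mu_{m_k}(g)-\mu_{n_k}(g)>3\delta$ for some $n_k\in I$ with $n_k>m_k$. This gives \eqref{eq:hump}.

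By \eqref{eq:hump}, $|\nu_k|(X\setminus F_k)>2\delta$. Hence, for a measure $\sigma$ supported in $F_k$ and $a\in\R$,
\[
 \|\sigma+a\nu_k\|\ge\|\sigma\|-|a|\,|\nu_k|(F_k)+|a|\,|\nu_k|(X\setminus F_k)
 \ge\|\sigma\|+\delta|a|.
\]
By induction on $r$,
\[
 \Bigl\|\sum_{k=1}^r a_k\nu_k\Bigr\|\ge\delta\sum_{k=1}^r|a_k|
 \qquad(a_1,\dots,a_r\in\R).
\]
The operator $U$ is bounded, and its adjoint $U^*:\ell_1\to C_b(X)^*$ sends $e_k$ to $\nu_k$. In view of \eqref{eq:norm}, the last inequality says that $\|U^*a\|\ge\delta\|a\|_1$ for finitely supported $a$. By density this holds for all $a\in\ell_1$, so $U$ is onto.
\end{proof}

\section{Proof of main Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Tf=(\mu_n(f))_n$ with $\mu_n\in L(X)$. Since $E\subseteq c_0$, we have $\mu_n(f)\to0$ for every $f\in C(X)$. Since $e_n\in E$ and $T$ is onto, no $\mu_n$ is zero. Lemma~\ref{lem:baire} thus provides $x\in E$ with $x_k\ne0$ for all $k$. We claim that
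\begin{equation}\label{eq:inf}
 \inf_n\|\mu_n\|>0.
\end{equation}
Otherwise, as all these norms are positive, there are $p_1<p_2<\cdots$ with $\|\mu_{p_k}\|\le x_k^2/k$. By Lemma~\ref{lem:ideal}(ii) and the surjectivity of $T$, some $f\in C(X)$ satisfies $\mu_{p_k}(f)=x_k$ for all $k$. Theorem~\ref{thm:growth} now gives
\[
 0<x_k^2\le C_f\|\mu_{p_k}\|\le C_f\,x_k^2/k\qquad(k\in\N),
\]
which is false for $k>C_f$. This proves \eqref{eq:inf}.

Let $U:C_b(X)\to c_0$ be the surjection from Theorem~\ref{thm:onto}. Each $Ug$ is the difference of two subsequences of $Tg\in E$, so $Ug\in E$ by Lemma~\ref{lem:ideal}(i). Therefore $c_0=U(C_b(X))\subseteq E$.
\end{proof}

\section{Proofs of Theorem \ref{thm:c00} and the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:c00}]
Write $Tf=(\mu_n(f))_n$ and take $g$ from Lemma~\ref{lem:baire}. Since $Tg\in c_{00}$, only finitely many $\mu_n$ are non-zero.
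\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lq}]
The identity $\sum_n|x_n|^q=\sum_n(x_n^*)^q$ shows that $\ell_q$ is a symmetric sequence ideal. As $\{0\}\ne\ell_q\ne c_0$, Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Given a continuous linear surjection onto $E_p$, Theorem~\ref{thm:main} yields $E=c_0$, and by \eqref{eq:inf} the measures $\mu_n/\|\mu_n\|$ witness the Josefson--Nissenzweig property. Conversely, if $C_p(X)$ has this property, then it has a quotient isomorphic to $(c_0)_p$ by \cite[Theorem 1]{BKS}.
\end{proof}

\end{document}
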